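# The topological stratified homotopy hypothesis through excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waas showed that the homotopy theories of stratified spaces due to Douteau and Henriques, to Haine, and to Nand-Lal are presented by semi-model structures which are transferred from stratified simplicial sets and Quillen equivalent to them. The proof rests on two earlier articles that construct geometric models for generalized homotopy links. We give a short proof of the full theorem in which both are replaced by one excision theorem, proved here directly. The main point is that a stratum-preserving map of compact metrizable spaces which is bijective on one stratum, and whose source is tame in a simple sense, induces equivalences on all homotopy links ending in that stratum and passes tameness on to its target.

## 1 Introduction

The comparison of simplicial sets with topological spaces can be traced back to one principle:

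> Up to weak equivalence, the singular simplicial set functor commutes with attaching cells.

Attaching cells to the empty space shows that the unit of $|-|\dashv\operatorname{Sing}$ is a weak equivalence. Attaching fillers of horns shows that the model structure on simplicial sets transfers to spaces.

For spaces stratified over posets, the corresponding comparison is the topological stratified homotopy hypothesis, conjectured by Ayala, Francis and Rozenblyum [AFR15]. The role of $\operatorname{Sing}$ is taken by Lurie's functor of stratified singular simplices, $\operatorname{Sing}_s$. Three classes of weak equivalences have been proposed.

1. The *poset-preserving diagrammatic equivalences* of Douteau and Henriques [Dou19, Hen] induce an isomorphism of posets and weak equivalences on all generalized homotopy links.
2. The *poset-preserving categorical equivalences* of Haine [Hai18] induce an isomorphism of posets and a map of homotopy link diagrams which is inverted by the localization onto décollages, that is, onto diagrams satisfying the Segal condition.
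3. The *categorical equivalences* of Nand-Lal [NL19] are the maps which $\operatorname{Sing}_s$ sends to Joyal equivalences of underlying simplicial sets.

The principle above fails for general stratified spaces, and the model structures on stratified simplicial sets do not transfer [DW21, App. A]. Waas [Waa24a] proved that they do transfer as semi-model structures. His argument has two substantial topological inputs. The first, due to Douteau and Waas [DW21], says that the unit of $|-|_s\dashv\operatorname{Sing}_s$ is a diagrammatic equivalence. It is obtained by comparing six models of the link, using stratified subdivision and approximation theorems. The second [Waa24c] says that homotopy links take pushouts along inclusions of stratified cell complexes to homotopy pushouts. It is obtained from subdivisions of cell complexes, systems of neighborhoods of strata, and multi-parameter deformations of these neighborhoods.

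**Question.** Can the principle be proved directly for stratified cell complexes, without first constructing geometric models of their homotopy links?

### 1.1 Content of this article

We show that it can.

**Theorem E** (Excision). *Let $P$ be a poset, $X$ a $P$-stratified cell complex, $K\hookrightarrow L$ a monomorphism of $P$-stratified simplicial sets, and $|K|_s\to X$ a stratum-preserving map. Then*
$$\operatorname{Sing}_s(X)\cup_K L\longrightarrow \operatorname{Sing}_s\big(X\cup_{|K|_s}|L|_s\big)$$
*is a diagrammatic equivalence.*

From this we deduce the main theorem of [Waa24a] and the homotopy hypothesis that follows from it.

**Theorem A** ([Waa24a, Thm. A]). *The model structures $\mathbf{sStrat}^{\mathfrak d,\mathfrak p}$, $\mathbf{sStrat}^{\mathfrak c,\mathfrak p}$ and $\mathbf{sStrat}^{\mathfrak c}$ right-transfer along*
$$|-|_s\colon \mathbf{sStrat}\rightleftarrows\mathbf{Strat}\colon\operatorname{Sing}_s$$
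*to three distinct simplicial, cofibrantly generated, cartesian closed left semi-model structures $\mathbf{Strat}^{\mathfrak d,\mathfrak p}$, $\mathbf{Strat}^{\mathfrak c,\mathfrak p}$ and $\mathbf{Strat}^{\mathfrak c}$. Their weak equivalences are the three classes listed above, in that order. In each case the adjunction is a simplicial Quillen equivalence, and both functors create weak equivalences.*

As in [Waa24a], the assertion of cartesian closedness presupposes a cartesian closed category of spaces.

**Theorem B** ([Waa24a, Thm. B]). *Let $\mathbf{sSet}^{\mathfrak O}$ be the localization of the Joyal model structure presenting the $\infty$-categories whose endomorphisms are all invertible. The underlying simplicial set of $\operatorname{Sing}_s$ is the right adjoint of a Quillen equivalence $\mathbf{sSet}^{\mathfrak O}\rightleftarrows\mathbf{Strat}^{\mathfrak c}$ in which both functors create weak equivalences.*

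The topological part of the proof has three steps.

1. We call a space *tame* if stratified simplices near a lower stratum can be coned off continuously into that stratum, by cones which stay close to it (Section 3.2).
2. Suppose that $f\colon M\to Y$ is bijective on the $q$-stratum and $M$ is tame. We lift simplices of $Y$ ending in that stratum approximately to $M$: cut off the first vertex, lift the remaining slices by induction on the dimension, and cone off in $M$. It follows that $f$ is an equivalence on these homotopy links and that $Y$ inherits the cones (Section 3.3).
3. A cell whose interior lies in the $q$-stratum affects only the homotopy links ending in $q$. We apply the second step to a map from the double mapping cylinder to the pushout (Section 3.4).

No cell complex is subdivided, and no compatibility is required between the cones for different flags or for different spaces.

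Apart from textbook material, the proofs of Theorems A and B import only facts about the model categories of stratified simplicial sets occurring in their statements. These are listed in Section 2.2. The proof of Theorem E uses none of them. We do not revisit the criteria for bifibrancy in [Waa24a, Sec. 5].

Several ingredients have precedents. Our tameness is a variant of Quinn's [Qui88], and it takes the place of the neighborhood deformations of [Waa24c], which is the closest earlier work. Shrinking exit paths, and replacing their initial segments by tracks of a deformation, are the classical tools for two strata (see [Qui88] and [Fri03, App. A]). The mapping cylinder argument in Section 3.3 is borrowed from the theory of homotopy negligible sets [Tor78]. The functor $L_I$ of Section 3.1 is the link functor of [Waa24b], and we compare it with the homotopy link by the bisimplicial argument of [DK80]. The formal transfer in Section 4 follows [Waa24a]. What is new is the second step above and the resulting proof of Theorem E.

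## 2 Preliminaries

### 2.1 Stratified spaces and stratified simplicial sets

**Notation 2.1.1.** We work with all topological spaces, with compactly generated spaces (without a separation axiom), or with $\Delta$-generated spaces. Colimits are computed in the same way in all three. A poset $P$ carries the topology whose closed sets are the downward closed sets.

- $\mathbf{Strat}_P$ and $\mathbf{sStrat}_P$ are the categories of spaces over $P$ and of simplicial sets over the nerve of $P$. Their morphisms are called *stratum-preserving*. The fiber $X_p$ is the *$p$-stratum*.
- Letting the poset vary gives $\mathbf{Strat}$ and $\mathbf{sStrat}$. Colimits in these categories are formed separately on posets and on underlying objects. Products with an interval or an unstratified simplex are stratified through the projection.
- A *flag* $J=[p_0\le\dots\le p_n]$ defines a stratified simplex $\Delta^J$, whose $i$-th vertex has the *label* $p_i$. The flag is *regular* if its entries are distinct. We write $\Delta^{[n]}$ for $\Delta^n$ stratified by the identity of $[n]$.
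- The stratum of a point of $|\Delta^J|_s$ is the largest label of a nonzero barycentric coordinate. This defines the simplicial adjunctions $|-|_s\dashv\operatorname{Sing}_s$, for fixed and for varying posets.

**Notation 2.1.2.** Let $I$ be a regular flag. The *homotopy link* $H_I(X)$ of $X\in\mathbf{Strat}_P$ is the space of stratum-preserving maps $|\Delta^I|_s\to X$, with the compact-open topology. For $K\in\mathbf{sStrat}_P$, we let $H_I(K)$ be the simplicial mapping space $\operatorname{Map}(\Delta^I,K)$. Thus
$$H_I(\operatorname{Sing}_sX)\cong\operatorname{Sing}H_I(X).$$
In either setting, a stratum-preserving map is a *diagrammatic equivalence* if every $H_I$ sends it to a weak homotopy equivalence.

**Recollection 2.1.3.** A *$P$-stratified cell complex* is built from $\emptyset$ by transfinitely attaching cells $|\Delta^J|_s$ along arbitrary stratum-preserving maps defined on $|\partial\Delta^J|_s$. Its underlying space is a cell complex in the usual sense, so each compact subset lies in a finite subcomplex [Hir03, Sec. 10.7]. Consequently, $\operatorname{Sing}_s$ preserves directed unions of subcomplexes.

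### 2.2 The combinatorial model categories

**Recollection 2.2.1** ([Dou21, Hai18, Waa24b]). There are six combinatorial simplicial model categories, as follows.

1. In $\mathbf{sStrat}_P^{\mathfrak d}$ the cofibrations are the monomorphisms. The fibrant objects are those with fillers for the admissible horn inclusions, and these inclusions are stratum-preserving simplicial homotopy equivalences. A map *between fibrant objects* is a weak equivalence if and only if it is a diagrammatic equivalence.
2. $\mathbf{sStrat}_P^{\mathfrak c}$ is the left Bousfield localization of $\mathbf{sStrat}_P^{\mathfrak d}$ at the inner horn inclusions. Its fibrant objects are the quasi-categories over $P$ whose strata are Kan complexes. A map is a weak equivalence if and only if the induced map of homotopy link diagrams is inverted by the localization onto décollages.
3. In $\mathbf{sStrat}^{\mathfrak d,\mathfrak p}$ and $\mathbf{sStrat}^{\mathfrak c,\mathfrak p}$ the cofibrations are the maps injective on underlying simplicial sets. The weak equivalences are the maps which are isomorphisms on posets and weak equivalences in (1), respectively (2). An object is fibrant if and only if it is so over its own poset.
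4. $\mathbf{sStrat}^{\mathfrak d}$ and $\mathbf{sStrat}^{\mathfrak c}$ are right Bousfield localizations of the structures in (3). In particular, they have the same fibrations and acyclic cofibrations as those, and more weak equivalences. Their cofibrations are generated by the maps $\partial\Delta^{[n]}\to\Delta^{[n]}$ and $\partial\Delta^{[1]}\to\Delta^1$. Here $\partial\Delta^{[n]}$ is stratified over the poset generated by its vertices and edges, and $\Delta^1$ has one stratum.

The four structures on $\mathbf{sStrat}$ are cartesian closed. The forgetful functor $\mathcal F\colon\mathbf{sStrat}^{\mathfrak c}\to\mathbf{sSet}^{\mathfrak O}$ is a right Quillen equivalence.

In all six cases the generating cofibrations have cofibrant sources. By [Bar10, Cor. 2.7], the generating acyclic cofibrations of a combinatorial model category with this property can also be chosen with cofibrant sources.

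## 3 Homotopy links of stratified objects

In this section we fix a poset $P$ and prove Theorem E. Maps and homotopies of stratified objects are stratum-preserving unless stated otherwise.

### 3.1 Homotopy links of stratified simplicial sets

We begin by replacing the simplicial homotopy link with a functor that preserves colimits.

**Construction 3.1.1.** For a regular flag $I=[p_0<\dots<p_n]$, let $I(m)$ be the flag obtained by repeating each entry $m+1$ times. This is cosimplicial in $[m]$, so
$$L_I(K)_m=\operatorname{Hom}(\Delta^{I(m)},K)$$
defines a functor $L_I\colon\mathbf{sStrat}_P\to\mathbf{sSet}$. It preserves colimits and monomorphisms. Moreover, $L_I(\Delta^J)=\prod_i(\Delta^J)_{p_i}$, which is contractible if every entry of $I$ occurs in $J$, and empty otherwise.

**Lemma 3.1.2.** *The functors $L_I$ and $H_I$ on $\mathbf{sStrat}_P$ are connected by a zigzag of natural weak equivalences.*

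*Proof.* We have $L_I(K\times\Delta^1)=L_I(K)\times S$, where $S_m$ is the set of nondecreasing words of length $(n+1)(m+1)$ in $0$ and $1$. The edge $0^{2i+1}1^{2(n-i)+1}$ joins the vertices $0^{i+1}1^{n-i}$ and $0^i1^{n-i+1}$, so $S$ is connected. Hence $L_I$ sends simplicial homotopy equivalences to weak equivalences.

Consider the bisimplicial set $R_{m,k}=\operatorname{Hom}(\Delta^{I(m)}\times\Delta^k,K)$. Degeneracies give natural maps
$$H_I(K)=R_{0,\bullet}\longrightarrow\operatorname{diag}R\longleftarrow R_{\bullet,0}=L_I(K).$$
The projection $\Delta^{I(m)}\to\Delta^I$ is a simplicial homotopy equivalence, with inverse selecting the first copy of each entry. So each $R_{0,\bullet}\to R_{m,\bullet}$ is a weak equivalence. Each $R_{\bullet,0}\to R_{\bullet,k}$ is one as well, since it is the image under $L_I$ of the simplicial homotopy equivalence $K\to K^{\Delta^k}$. The claim follows because the diagonal preserves levelwise weak equivalences. ∎

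**Corollary 3.1.3.** *In $\mathbf{sStrat}_P$ the following hold.*

1. *$H_I$ sends pushouts along monomorphisms to homotopy pushouts.*
2. *Diagrammatic equivalences are stable under pushout along monomorphisms and under filtered colimits.*
3. *The weak equivalences of $\mathbf{sStrat}_P^{\mathfrak d}$ are exactly the diagrammatic equivalences.*

*Proof.* The first two statements are clear after replacing $H_I$ by $L_I$. For the third, $L_I$ sends admissible horn inclusions to acyclic cofibrations. The fibrant replacement obtained by filling such horns is therefore a diagrammatic equivalence. This reduces the claim to fibrant objects, where it is Recollection 2.2.1(1). ∎

The third statement is a result of [DW21], which [Waa24b] quotes. The argument just given proves it without any topology.

### 3.2 Cone operators

By a *compactum* we mean a compact metrizable space stratified over $P$. Gluing one compactum to another along a map defined on a closed subset gives a compactum. We choose metrics bounded by $1$ and use the supremum metric on mapping spaces.

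**Notation 3.2.1.** Let $X$ be a compactum, $I=[p<p_1<\dots<p_n]$ with $n\ge1$, and $I'=[p_1<\dots<p_n]$.

- The simplex $|\Delta^I|_s$ is the cone on $|\Delta^{I'}|_s$. Accordingly, we view $\sigma\in H_I(X)$ as a path of maps $\sigma(t)\colon|\Delta^{I'}|_s\to X$, $t\in[0,1]$, where $\sigma(0)$ is constant at a point of $X_p$ and $\sigma(t)\in H_{I'}(X)$ for $t>0$. Following $\sigma$ by a path in $H_{I'}(X)$ gives another element of $H_I(X)$. In such concatenations each part is parametrized linearly over half of the interval.
- For any continuous map $\tau$ defined on a simplex with first vertex $e$, put $(\operatorname{sh}_u\tau)(x)=\tau((1-u)e+ux)$. For $0<u\le1$, this *shrinking* preserves homotopy links.
- For $\tau\in H_{I'}(X)$, put $\varepsilon(\tau)=d(\tau(e),X_p)$, read as $1$ if $X_p=\emptyset$. This is continuous in $\tau$. It is positive because $X_{\le p}$ is closed and does not contain $\tau(e)$.
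- For a sequence of maps $\tau_k$ into $X$ and a compact set $C\subset X$, we write $\tau_k\rightsquigarrow C$ if each neighborhood of $C$ contains the images of almost all $\tau_k$.

We will use two elementary facts repeatedly.

**(P)** If $f\colon M\to Y$ is a map of compacta and $f\tau_k\rightsquigarrow C$, then $\tau_k\rightsquigarrow f^{-1}(C)$. This holds because $f$ is closed.

**(S)** If $E$ is metrizable and $W$ is a neighborhood of $E\times\{0\}$ in $E\times[0,1]$, there is a continuous $\lambda\colon E\to(0,1]$ with $\{x\}\times[0,\lambda(x)]\subset W$ for all $x$. To see this, average local constant choices with a partition of unity.

**Definition 3.2.2.** An *$I$-cone operator* on a compactum $X$ consists of an open set $N\supset X_p$ and a continuous map $c\colon H_{I'}(N)\to H_I(X)$ such that

1. $c(\tau)(1)=\tau$;
2. if $C\subset X_p$ is compact and $\tau_k\rightsquigarrow C$, then $c(\tau_k)\rightsquigarrow C$.

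We call $X$ *$q$-tame* if it has an $I$-cone operator for every regular flag $I$ with at least two entries and last entry $q$. We call it *tame* if it is $q$-tame for every $q$.

To construct a cone operator, it is enough to cone off small simplices.

**Lemma 3.2.3.** *Let $D\subset H_{I'}(X)$, and let $c\colon D\to H_I(X)$ be continuous with $c(\tau)(1)=\tau$. Suppose that, for every $x\in X_p$ and every sequence $\tau_k\rightsquigarrow x$ in $H_{I'}(X)$, almost all $\tau_k$ lie in $D$ and $c(\tau_k)\rightsquigarrow x$. Then $X$ has an $I$-cone operator.*

*Proof.* In the space of all continuous maps $|\Delta^{I'}|_s\to X$, let $O$ be the complement of the closure of $H_{I'}(X)\setminus D$. Let $N$ be the open set of points of $X$ whose constant map lies in $O$. By assumption, $X_p\subset N$. By (S), there is a continuous $\lambda\colon H_{I'}(N)\to(0,1]$ such that $\hat\tau=\operatorname{sh}_{\lambda(\tau)}\tau$ lies in $O$, hence in $D$, and has image of diameter less than $\varepsilon(\tau)$.

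Send $\tau$ to $c(\hat\tau)$ followed by the path $\operatorname{sh}_u\tau$, $\lambda(\tau)\le u\le1$. The second part stays in the image of $\tau$. Suppose that $\tau_k\rightsquigarrow C$, with $C\subset X_p$ compact. Every subsequence has a further subsequence along which $\tau_k(e)$ converges to some $x\in C$. Along it, $\hat\tau_k\rightsquigarrow x$, and so $c(\hat\tau_k)\rightsquigarrow x$. Hence $c(\hat\tau_k)\rightsquigarrow C$. ∎

**Construction 3.2.4.** Let $(N,c)$ be an $I$-cone operator on $X$ and $0<s\le1$. For a path $\gamma\colon[s,1]\to H_{I'}(X)$ with $\gamma(s)\in H_{I'}(N)$, define $\operatorname{cap}_s(\gamma)\in H_I(X)$ by
$$\operatorname{cap}_s(\gamma)(t)=\begin{cases}c(\gamma(s))(t/s),&t\le s,\\ \gamma(t),&t\ge s.\end{cases}$$
This depends continuously on $s$ and $\gamma$. For $\sigma\in H_I(N)$ we also set $\operatorname{cap}_0(\sigma)=\sigma$, and obtain a continuous map $H_I(N)\times[0,1]\to H_I(X)$. Indeed, if $(\sigma_k,s_k)\to(\sigma,0)$ with $s_k>0$, then both the discarded part $\sigma_k|_{[0,s_k]}$ and its replacement $c(\sigma_k(s_k))$ tend to the point $\sigma(0)$.

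### 3.3 Maps that are bijective on one stratum

An *approximate section* of a map $\varphi\colon E'\to E$ into a metric space is a continuous map $\ell\colon E\times(0,1]\to E'$ with $d(\varphi\ell(x,s),x)<s$. The following proposition is the core of the proof.

**Proposition 3.3.1.** *Let $f\colon M\to Y$ be a map of compacta such that $M_q\to Y_q$ is bijective and $M$ is $q$-tame. Then:*

1. *$H_I(f)$ has an approximate section for every regular flag $I$ ending in $q$;*
2. *$Y$ is $q$-tame;*
3. *$H_I(f)$ is a homotopy equivalence for every regular flag $I$ ending in $q$.*

*Proof.* (1) We induct on the length of $I$. Since $f$ is closed and $M_q=f^{-1}(Y_q)$, the map $M_q\to Y_q$ is a homeomorphism. This settles the case $I=[q]$.

For longer $I$, let $\ell'$ be an approximate section of $H_{I'}(f)$, and let $(N,c)$ be an $I$-cone operator on $M$. For $\sigma\in H_I(Y)$ and $0<s\le1$, put
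$$\tilde\ell(\sigma,s)=\operatorname{cap}_s\big(t\mapsto\ell'(\sigma(t),s)\big),$$
provided that $\ell'(\sigma(s),s)\in H_{I'}(N)$.

Let $(\sigma_k,s_k)\to(\sigma,0)$ with $s_k>0$. Write $y\in Y_p$ for the point $\sigma(0)$, and set $\tau_k=\ell'(\sigma_k(s_k),s_k)$. Then $f\tau_k\rightsquigarrow y$. By (P), $\tau_k\rightsquigarrow f^{-1}(y)$, which is a compact subset of $M_p$. So $\tilde\ell(\sigma_k,s_k)$ is defined for large $k$, and $fc(\tau_k)\rightsquigarrow y$. On $[0,s_k]$, both $f\tilde\ell(\sigma_k,s_k)$ and $\sigma_k$ thus tend to $y$. On $[s_k,1]$, they differ by at most $s_k$. Hence
$$d\big(f\tilde\ell(\sigma_k,s_k),\sigma_k\big)\longrightarrow0.$$
We may therefore apply (S) to $E=H_I(Y)\times(0,1]$, obtaining a continuous $\lambda(\sigma,s)>0$ such that $\ell(\sigma,s)=\tilde\ell(\sigma,\lambda(\sigma,s))$ is defined and $d(f\ell(\sigma,s),\sigma)<s$.

(2) With $\ell'$ and $(N,c)$ as above, let $D$ consist of those $\tau\in H_{I'}(Y)$ for which $\tilde\tau=\ell'(\tau,\varepsilon(\tau))$ lies in $H_{I'}(N)$. Send $\tau\in D$ to $fc(\tilde\tau)$ followed by the path $f\ell'(\tau,s)$, where $s$ decreases from $\varepsilon(\tau)$ to $0$ and the value at $0$ is $\tau$.

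If $\tau_k\rightsquigarrow y\in Y_p$, then $\varepsilon(\tau_k)\to0$, so the second parts tend to $y$. By (P), $\tilde\tau_k\rightsquigarrow f^{-1}(y)$. Hence almost all $\tau_k$ lie in $D$, and $fc(\tilde\tau_k)\rightsquigarrow y$. Now apply Lemma 3.2.3.

(3) The compactum $M\times[0,1]$ is $q$-tame, by Lemma 3.2.3 applied to
$$(\tau,\omega)\longmapsto\big(t\mapsto(c(\tau)(t),\operatorname{sh}_t\omega)\big),$$
where $\omega$ denotes the component in $[0,1]$. Let $Z$ be the mapping cylinder of $f$, with $M\times\{0\}$ glued to $Y$. The canonical map $F\colon M\times[0,1]\to Z$ is bijective on $q$-strata. By (1), $H_I(F)$ has an approximate section, whose components in $M$ and $[0,1]$ we denote by $\ell_1$ and $\ell_2$. For $\sigma\in H_I(Z)$ and $0<s\le1$, set
$$G_s(\sigma)=F\circ\big(\ell_1(\sigma,s),\ \max(\ell_2(\sigma,s),s)\big).$$
Since $F$ is uniformly continuous, $G_0=\mathrm{id}$ extends this to a homotopy on $H_I(Z)$. For every $s>0$, the map $G_s$ takes values in $H_I(Z\setminus Y)$. Thus $G_1$ is a homotopy inverse of the inclusion $H_I(Z\setminus Y)\subset H_I(Z)$.

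Finally, $f$ is the composite $M\to Z\setminus Y\subset Z\to Y$, whose first and last maps are stratum-preserving homotopy equivalences. ∎

### 3.4 Attaching a cell

**Notation 3.4.1.** Let $J$ be a flag with last entry $q$, and put $B=|\Delta^J|_s$ and $A=|\partial\Delta^J|_s$. Let $g\colon A\to X$ be a map to a compactum, and let $Y=X\cup_gB$. The double mapping cylinder is
$$M=X\cup_gT,\qquad T=(A\times[0,1])\cup(B\times\{1\}),$$
glued along $A\times\{0\}$. Let $h\colon M\to[0,1]$ be the height, so that $X=h^{-1}(0)$. We identify $M\setminus X$ with $T\setminus(A\times\{0\})$.

**Lemma 3.4.2.** *If $X$ is tame, then so is $M$.*

*Proof.* Fix $I$, with first entry $p$, and an $I$-cone operator $(N,c)$ on $X$. We construct linear cones away from $X$ and then interpolate between these and $c$.

Let $V\subset T$ be the open set of points $(x,u)$ for which $x$ has a nonzero coordinate labelled $p$. It contains $T_p$. For such $x$, let $\bar x$ be obtained by setting the coordinates with labels greater than $p$ to zero and renormalizing. The homotopy
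$$\phi_t\colon V\to V,\qquad \phi_t(x,u)=((1-t)\bar x+tx,\,u)$$
preserves strata for $t>0$, fixes $T_p$ pointwise, and satisfies $\phi_0(V)\subset T_p$. For $\tau\in H_{I'}(M\setminus X)$ with image in $V$, define $b(\tau)\in H_I(M)$ by
$$b(\tau)(t)=\phi_t\circ\operatorname{sh}_t\tau.$$
Suppose that $\tau_k\rightsquigarrow m\in M_p$ and the $\tau_k$ avoid $X$. By (P), they tend in $T$ to the preimage of $m$, which is a compact subset of $T_p$ and is fixed by $\phi$. So $b(\tau_k)$ is eventually defined, and $b(\tau_k)\rightsquigarrow m$.

For $u\in[0,1]$, let $\rho_u$ be the self-map of $X\cup_g(A\times[0,1])$ which fixes $X$ and multiplies heights by $u$. We regard $\rho_1$ as the identity of all of $M$. For $\tau\in H_{I'}(M)$, put
$$\mu=\frac{\min(h\circ\tau)}{\varepsilon(\tau)},$$
let $u(\tau)$ be the point of $[0,1]$ nearest to $\mu-2$, and set
$$\gamma(\tau)=\begin{cases}c(\rho_0\tau),&\mu\le1,\\ \operatorname{cap}_{2-\mu}(\rho_0b(\tau)),&1\le\mu\le2,\\ \rho_{u(\tau)}b(\tau),&\mu\ge2.\end{cases}$$
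Let $D$ be the set of $\tau$ for which all applicable expressions are defined, where the middle line requires $\rho_0b(\tau)\in H_I(N)$. The formulas agree at $\mu=1$ and at $\mu=2$, so $\gamma$ is continuous on $D$. The path $\gamma(\tau)$ ends at $\rho_{u(\tau)}\tau$. Let $c'(\tau)$ be $\gamma(\tau)$ followed by the path $\rho_u\tau$, $u(\tau)\le u\le1$.

We check the hypothesis of Lemma 3.2.3 for $c'$. Let $\tau_k\rightsquigarrow m\in M_p$, so that $\varepsilon(\tau_k)\to0$.

If $h(m)>0$, then $\mu\to\infty$. Eventually $c'(\tau_k)$ is $b(\tau_k)$ followed by a constant path, and this tends to $m$.

If $h(m)=0$, then the homotopy $\rho$ is defined near $m$ and fixes $m$. So $\rho_u\tau_k$ tends to $m$ uniformly in $u$, and so does $\rho_ub(\tau_k)$ along those $k$ for which $\mu\ge1$. Since $c$ is a cone operator, each line of the formula is eventually defined where it applies, and tends to $m$. Thus $c'(\tau_k)\rightsquigarrow m$. ∎

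**Lemma 3.4.3.** *The collapse map $M\to Y$ is homotopic to a map which is bijective on $q$-strata.*

*Proof.* If $B$ is a point, then $M=Y$. Otherwise, let $z$ be the barycenter of $B$, and let $w(x)$ be the sum of the coordinates of $x$ labelled $q$, so that $B_q=\{w>0\}$. Define
$$\kappa\colon B\times[0,1]\to B,\qquad\kappa(x,u)=x+\tfrac12u\,w(x)(z-x).$$
This is stratum-preserving, and $\kappa(x,0)=x$. The maps $(x,u)\mapsto\kappa(x,tu)$ on $T$, together with the identity of $X$, therefore give a homotopy starting at the collapse map. It remains to show that $\kappa\colon T_q\to B_q$ is bijective.

We check this on each ray from $z$. Fix $a\in A$, and parametrize the segment $[z,a]$ by $x=z+r(a-z)$. Then $\kappa(x,u)$ lies on this segment, with parameter $r(1-\frac12u\,w(x))$. Along $[z,a]\times\{1\}$, the derivative of this parameter with respect to $r$ is
$$1-w(x)+\tfrac12w(z)>0.$$
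Continuing down $\{a\}\times[0,1]$, the parameter increases to $1$, strictly if $w(a)>0$. If $w(a)=0$, then $\{a\}\times[0,1]$ and its image $\{a\}$ are exactly the parts outside the $q$-stratum. In both cases we obtain a bijection on $q$-strata. ∎

**Theorem 3.4.4.** *If $X$ is tame, then $Y$ is tame, and for every regular flag $I$ the square*
$$\begin{array}{ccc}H_I(A)&\longrightarrow&H_I(B)\\ \downarrow&&\downarrow\\ H_I(X)&\longrightarrow&H_I(Y)\end{array}$$
*is a homotopy pushout. In particular, every finite stratified cell complex is tame.*

*Proof.* Suppose first that $I$ does not end in $q$. The set $Y\setminus X$ is open and lies in the $q$-stratum. Its preimage under any $\sigma\in H_I(Y)$ is open and misses the dense top stratum of $|\Delta^I|_s$, so it is empty. Hence $H_I(Y)=H_I(X)$, and likewise $H_I(B)=H_I(A)$. The square is then a homotopy pushout. If $I$ has at least two entries, the same argument applies to $I'$, and an $I$-cone operator $(N,c)$ on $X$ gives the cone operator $(N\cup(Y\setminus X),c)$ on $Y$.

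Now suppose that $I$ ends in $q$. By Lemmas 3.4.2 and 3.4.3 and Proposition 3.3.1, $Y$ is $q$-tame, and the collapse map induces a homotopy equivalence $H_I(M)\to H_I(Y)$.

Cover $M$ by $U_0=\{h<1\}$ and $U_1=\{h>0\}$. Collapsing the cylinder maps the square formed by $U_0\cap U_1,\,U_0,\,U_1,\,M$ to the square formed by $A,\,X,\,B,\,Y$. On the first three corners it is a stratum-preserving homotopy equivalence. So it suffices to prove the claim for the former square.

The open subsets $H_I(U_0)$ and $H_I(U_1)$ of $H_I(M)$ intersect in $H_I(U_0\cap U_1)$, so their union is the homotopy pushout. By (S), there is a continuous $\lambda\colon H_I(M)\to(0,1]$ such that $\operatorname{sh}_{\lambda(\sigma)}\sigma$ always lies in this union. Shrinking thus deforms $H_I(M)$ into the union, and it keeps the union inside itself. Hence the inclusion of the union is a homotopy equivalence.

The last assertion follows by induction on the number of cells, starting from $\emptyset$. ∎

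### 3.5 Proof of the excision theorem

*Proof of Theorem E.* Call a monomorphism $K\to L$ *excisive* if the theorem holds for it, for all $X$ and all attaching maps. A pushout of an excisive map is excisive, since the comparison maps are the same. For $K\to L\to L'$, the comparison map factors as
$$\operatorname{Sing}_s(X)\cup_KL'\to\operatorname{Sing}_s\big(X\cup_{|K|_s}|L|_s\big)\cup_LL'\to\operatorname{Sing}_s\big(X\cup_{|K|_s}|L'|_s\big).$$
By Corollary 3.1.3(2), excisive maps are thus closed under composition. Using also Recollection 2.1.3, they are closed under transfinite composition. It remains to show that $\partial\Delta^J\to\Delta^J$ is excisive, which we do by induction on the dimension.

By the inductive hypothesis, $\emptyset\to\partial\Delta^J$ is excisive. Taking $X=\emptyset$, we see that the unit $\partial\Delta^J\to\operatorname{Sing}_s|\partial\Delta^J|_s$ is a diagrammatic equivalence. So is the unit of $\Delta^J$. Indeed, $H_I(|\Delta^J|_s)$ is convex, because the strata of $|\Delta^J|_s$ are, and it is nonempty exactly when every entry of $I$ occurs in $J$. By Construction 3.1.1 and Lemma 3.1.2, $H_I(\Delta^J)$ is weakly contractible in this case and empty otherwise.

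Let $Y=X\cup_{|\partial\Delta^J|_s}|\Delta^J|_s$, and suppose first that $X$ is finite. By Theorem 3.4.4 and the two unit equivalences, $H_I(\operatorname{Sing}_sY)$ is the homotopy pushout of
$$H_I(\operatorname{Sing}_sX)\longleftarrow H_I(\partial\Delta^J)\longrightarrow H_I(\Delta^J).$$
By Corollary 3.1.3(1), so is $H_I(\operatorname{Sing}_s(X)\cup_{\partial\Delta^J}\Delta^J)$, compatibly with the comparison map. This map is therefore a diagrammatic equivalence.

For general $X$, take the filtered colimit over the finite subcomplexes containing the image of the attaching map. ∎

**Corollary 3.5.1.** *For every $K\in\mathbf{sStrat}_P$, the unit $K\to\operatorname{Sing}_s|K|_s$ is a diagrammatic equivalence.*

*Proof.* Apply Theorem E to $\emptyset\to K$ and $X=\emptyset$. ∎

## 4 Semi-model categories of stratified spaces

What remains is formal. Let $\mathbf C$ be any of the six model categories of Recollection 2.2.1, and let $\mathbf S$ be the corresponding category $\mathbf{Strat}_P$ or $\mathbf{Strat}$. A map in $\mathbf S$ is a *weak equivalence* or a *fibration* if its image under $\operatorname{Sing}_s$ is one. It is a *cofibration* if it lifts against all acyclic fibrations.

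Choose sets $\mathcal G$ and $\mathcal A$ of generating cofibrations and generating acyclic cofibrations of $\mathbf C$, with cofibrant sources. By adjunction, $|\mathcal G|_s$ and $|\mathcal A|_s$ detect the acyclic fibrations and the fibrations of $\mathbf S$, and realization preserves cofibrations.

### 4.1 Transferring the model structures

**Recollection 4.1.1** ([Waa24a, Sec. 4]). The axioms for a *left semi-model structure* on a bicomplete category are the following.

1. Weak equivalences include the isomorphisms, and are closed under retracts and two-out-of-three.
2. Cofibrations and acyclic fibrations form a functorial weak factorization system.
3. The fibrations are exactly the maps lifting against all acyclic cofibrations with cofibrant source.
4. Maps with cofibrant source factor functorially as an acyclic cofibration followed by a fibration.

The structure is *cofibrantly generated* if a set of cofibrations detects the acyclic fibrations, and a set of acyclic cofibrations with cofibrant sources detects the fibrations.

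For $i\colon A\to B$ and $f\colon X\to Y$, write $\langle i,f\rangle$ for the map $X^B\to X^A\times_{Y^A}Y^B$. The structure is *cartesian closed* if, for every cofibration $i$ and fibration $f$, this map is a fibration, which is acyclic whenever $f$ is acyclic or $i$ is acyclic with cofibrant source. It is *simplicial* if the same holds for powers, with $i$ a cofibration of simplicial sets.

**Lemma 4.1.2.** *Every relative $|\mathcal A|_s$-cell complex $X\to Y$, with $X$ a retract of a $|\mathcal G|_s$-cell complex, is a weak equivalence.*

*Proof.* If $X$ is a retract of $X'$, then $X\to Y$ is a retract of $X'\to X'\cup_XY$. So we may assume that $X$ is a $|\mathcal G|_s$-cell complex. Let $P$ be its poset. The members of $\mathcal G$ are injective on underlying simplicial sets. Pushing the stratifications of all cells forward to $P$ therefore exhibits $X$ as a $P$-stratified cell complex.

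The members of $\mathcal A$ are isomorphisms on posets. Pushing one forward to $P$ is a cobase change, and so gives an acyclic cofibration $K\to L$ in the model category $\mathbf{sStrat}_P^{\mathfrak d}$ or $\mathbf{sStrat}_P^{\mathfrak c}$ corresponding to $\mathbf C$. Thus $X\to Y$ is a transfinite composite of inclusions of $P$-stratified cell complexes
$$X_\alpha\longrightarrow X_{\alpha+1}=X_\alpha\cup_{|K|_s}|L|_s.$$
In the factorization
$$\operatorname{Sing}_sX_\alpha\longrightarrow\operatorname{Sing}_s(X_\alpha)\cup_KL\longrightarrow\operatorname{Sing}_sX_{\alpha+1},$$
the first map is an acyclic cofibration. The second is a weak equivalence by Theorem E and Corollary 3.1.3(3). The composite is a monomorphism, and hence an acyclic cofibration over $P$. By Recollection 2.1.3, $\operatorname{Sing}_sX\to\operatorname{Sing}_sY$ is the transfinite composite of these acyclic cofibrations. ∎

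**Theorem 4.1.3.** *The three classes above make $\mathbf S$ a cofibrantly generated simplicial left semi-model category. The adjunction $|-|_s\colon\mathbf C\rightleftarrows\mathbf S\colon\operatorname{Sing}_s$ is a simplicial Quillen equivalence in which both functors create weak equivalences. If $\mathbf S=\mathbf{Strat}$ and spaces are compactly generated or $\Delta$-generated, the structure is cartesian closed.*

*Proof.* Every space is small relative to subspace inclusions [Hov99, Lem. 2.4.1], and every poset is small. So $|\mathcal G|_s$ and $|\mathcal A|_s$ permit the small object argument.

Axiom (1) is inherited from $\mathbf C$. The small object argument for $|\mathcal G|_s$ gives (2), and shows that cofibrant objects are retracts of $|\mathcal G|_s$-cell complexes. The argument for $|\mathcal A|_s$, together with Lemma 4.1.2, gives (4). By the same lemma, the members of $|\mathcal A|_s$ are acyclic cofibrations with cofibrant source. Conversely, factor an acyclic cofibration with cofibrant source as in (4). The second factor is an acyclic fibration, so the map is a retract of a relative $|\mathcal A|_s$-cell complex. This proves (3) and cofibrant generation. The structure is simplicial because $\operatorname{Sing}_s$ preserves powers and pullbacks.

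By definition, $\operatorname{Sing}_s$ is right Quillen and creates weak equivalences. The unit is a weak equivalence by Corollaries 3.5.1 and 3.1.3(3). Its naturality shows that $|-|_s$ creates weak equivalences, and a triangle identity shows that the counit is a weak equivalence. Hence the adjunction is a Quillen equivalence.

Under the final hypothesis, the category $\mathbf{Strat}$ has exponentials and $|-|_s$ preserves finite products. Therefore
$$\operatorname{Sing}_s\langle|k|_s,f\rangle\cong\langle k,\operatorname{Sing}_sf\rangle.$$
Let $k\in\mathcal G\cup\mathcal A$, and let $f$ be a fibration. As $\mathbf C$ is cartesian closed, $\langle|k|_s,f\rangle$ is a fibration, which is acyclic if $k\in\mathcal A$ or $f$ is acyclic. For a cofibration $i$, the map $|k|_s$ lifts against $\langle i,f\rangle$ if and only if $i$ lifts against $\langle|k|_s,f\rangle$. Such lifts thus exist if $k\in\mathcal A$, if $f$ is acyclic, or if $i$ is acyclic with cofibrant source. These are the three required conditions. ∎

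### 4.2 The stratified homotopy hypothesis

To recognize Nand-Lal's weak equivalences we need one more combinatorial observation (compare [Waa24b]). It applies to every map of the form $\operatorname{Sing}_s(f)$.

**Lemma 4.2.1.** *Let $f\colon K\to L$ be a map in $\mathbf{sStrat}$, and suppose that all strata of $K$ and $L$ are Kan complexes. The following are equivalent:*

1. *$f$ is a weak equivalence in $\mathbf{sStrat}^{\mathfrak c}$;*
2. *$\mathcal Ff$ is a weak equivalence in $\mathbf{sSet}^{\mathfrak O}$;*
3. *$\mathcal Ff$ is a Joyal equivalence.*

*Proof.* Attach to $K$ fillers for all inner horns not contained in a single stratum, and repeat this countably often. Each new nondegenerate simplex contains the first and last vertex of its horn, so the strata do not change. The remaining inner horns already have fillers. We obtain an inner anodyne map $K\to K'$ to a quasi-category with Kan strata, which is a fibrant replacement in $\mathbf{sStrat}^{\mathfrak c}$.

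Do the same for $L$, and extend $f$ to $K'\to L'$. This affects none of the three conditions, so we may assume that $K$ and $L$ are fibrant. Then (1) and (2) are equivalent because $\mathcal F$ is a right Quillen equivalence. Conditions (2) and (3) are equivalent because $\mathcal FK$ and $\mathcal FL$ are fibrant in the localization $\mathbf{sSet}^{\mathfrak O}$. ∎

*Proof of Theorem A.* By Theorem 4.1.3, we only have to identify the weak equivalences and distinguish the three structures. For the two poset-preserving structures, the identification follows from $H_I\operatorname{Sing}_s\cong\operatorname{Sing}H_I$, Corollary 3.1.3(3), and Recollection 2.2.1(2) and (3). For $\mathbf{Strat}^{\mathfrak c}$, it is Lemma 4.2.1.

The inner horn inclusion $\Lambda^{[2]}_1\to\Delta^{[2]}$ is a weak equivalence in $\mathbf{sStrat}^{\mathfrak c,\mathfrak p}$. It is not diagrammatic, since $L_{[0<1<2]}$ is empty on its source but not on its target. Its realization therefore separates the first structure from the other two. The map of empty spaces over $\emptyset\to[0]$ is a categorical equivalence which does not preserve the poset, and this separates the second structure from the third. ∎

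*Proof of Theorem B.* Compose the Quillen equivalence $\mathbf{sSet}^{\mathfrak O}\rightleftarrows\mathbf{sStrat}^{\mathfrak c}$ with that of Theorem A. The left adjoint of the former creates weak equivalences, since all objects of its source are cofibrant. Hence so does its composite with $|-|_s$. The right adjoint $\mathcal F\operatorname{Sing}_s$ creates weak equivalences by Lemma 4.2.1. ∎
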